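\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\qed}{\hfill$\Box$\vskip 8pt}
\newcommand{\step}[1]{\vskip 6pt\noindent{\it #1}\ }

\begin{document}
\title{The optimal integrability condition for the regularity of solutions of a conformally invariant integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\ge1$ and $0<\alpha<n$, put
$$
\beta=\frac{n-\alpha}2,\qquad p=\frac{n+\alpha}{n-\alpha},\qquad q=p+1=\frac{2n}{n-\alpha},
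$$
and consider
\begin{equation}\label{eq}
u(x)=\int_{\R^n}\frac{u(y)^p}{|x-y|^{n-\alpha}}\,dy,\qquad x\in\R^n.
\end{equation}
By a {\it solution} we mean a measurable $u:\R^n\to(0,\infty]$, not identically $\infty$, which satisfies (\ref{eq}) at every point. Every solution lies in $L^p_{loc}(\R^n)$. For $\alpha=2$, (\ref{eq}) is the integral form of the Yamabe equation on $\R^n$.

Equation (\ref{eq}) is the Euler--Lagrange equation of the conformally invariant Hardy--Littlewood--Sobolev inequality. Lieb \cite{Lieb} showed that the maximizers correspond to the {\it bubbles}
$$
U_z(y)=c_0\Big(\frac r{r^2+|y-x|^2}\Big)^{\beta},\qquad z=(x,r)\in\R^n\times(0,\infty),
$$
where $c_0=c_0(n,\alpha)$, and raised the question of uniqueness for (\ref{eq}). Part (i) of the next theorem is due to Chen, Li and Ou \cite{CLO}. Y.Y. Li \cite{Li} gave a second proof of it by moving spheres, and proved part (ii).

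\begin{thm}[\cite{CLO}, \cite{Li}]\label{thm0}
{\rm (i)} A solution in $L^\infty_{loc}(\R^n)$ is a bubble.
{\rm (ii)} A solution in $L^q_{loc}(\R^n)$ is smooth, and hence is a bubble.
\end{thm}

What happens below $L^q_{loc}$ was left open in \cite{Li}. A multiple of $|x|^{-\beta}$ is a solution, and it lies in $L^t_{loc}$ for all $t<q$. Isolated singularities are now well understood. For $\alpha=2$ this is the work of Caffarelli, Gidas and Spruck \cite{CGS}; see also \cite{KMPS}. For all $\alpha$, Jin and Xiong \cite{JX} proved that $u$ is comparable to $|x-x_0|^{-\beta}$ near a nonremovable isolated singularity $x_0$. Solutions with exactly one singular point have been classified in \cite{ADKRWY}, following \cite{FK}, \cite{JLX} and \cite{K}. Du and Yang \cite{DY} obtained upper bounds and asymptotic symmetry near small compact singular sets. But the singular set of a general solution need not be small. For $\alpha=2$, Schoen \cite{S} constructed solutions with many singular points, and Chen and Lin \cite{CL} constructed, in high dimensions, solutions whose singular set is all of $\R^n$.

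The regularity proofs known to us which assume nothing about the singular set are perturbative; see \cite{T}, \cite{BK}, \cite{P} and \cite{Li}. They need $u^{p-1}$ to be small on small balls in a scale invariant norm, which excludes bubbling from the start. Our main result has a hypothesis which is a priori compatible with infinitely many bubbles, and with a dense singular set.

\begin{thm}\label{thm1}
Let $n\ge1$, $0<\alpha<n$, let $u$ be a solution of (\ref{eq}), and let $\Omega\subset\R^n$ be open. If
\begin{equation}\label{hyp}
\liminf_{M\to\infty}\ M\int_{\Omega\cap\{u>M\}}u^p\,dx=0,
\end{equation}
then $u\in C^\infty(\Omega)$. In particular, $u$ is a bubble if (\ref{hyp}) holds for every ball $\Omega$.
\end{thm}

In other words, near any singular point of any solution one has $\int_{\{u>M\}}u^p\ge c/M$ for all large $M$, with some $c>0$. For the homogeneous solution this integral equals a constant times $1/M$. To our knowledge Theorem \ref{thm1} is new even for $\alpha=2$. It determines exactly which integrability conditions, in the Orlicz scale above $L^p$, give uniqueness in Lieb's problem.

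\begin{cor}\label{cor1}
Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing. All solutions with $u^p\varphi(u)\in L^1_{loc}(\R^n)$ are bubbles if and only if
$$
\int_1^\infty\frac{\varphi(M)}{M^2}\,dM=\infty .
$$
\end{cor}

Theorem \ref{thm0}(ii) is the case $\varphi(M)=M$. The condition $u^q/\log(2+u)\in L^1_{loc}$ is also sufficient, while $u^q/\log^{1+\epsilon}(2+u)\in L^1_{loc}$ is not. For the classes $L^t_{loc}$, $t<q$, we obtain the following. The rate is attained by the homogeneous solution.

\begin{cor}\label{cor2}
If a solution $u$ is not smooth in the open set $\Omega$, then
$$
\liminf_{t\uparrow q}\ (q-t)\int_\Omega u^t\,dx>0 .
$$
\end{cor}

The analogue of (\ref{hyp}) with exponent $t$ is the scale invariant condition that $\liminf M^{q-t}\int_{\Omega\cap\{u>M\}}u^t=0$. It becomes weaker as $t$ decreases, and $t=p$ is the last exponent for which it implies regularity.

\begin{thm}\label{thm2}
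For all $n\ge1$ and $0<\alpha<n$ there are a solution $u\notin L^\infty_{loc}(\R^n)$ and a sequence $M_k\to\infty$ such that, for every $1\le t<p$ and every ball $\Omega$,
$$
\int_{\Omega\cap\{u>M_k\}}u^t\,dx\le Ce^{-cM_k},
$$
with $C,c>0$ independent of $k$.
\end{thm}

\begin{rem}\rm
The value $0$ in (\ref{hyp}) cannot be replaced by a small positive constant. There are radially decreasing singular solutions $u=|x|^{-\beta}v(\log|x|)$ with $v$ periodic and $\min v=\epsilon$ arbitrarily small \cite{ADKRWY}. If $v(\log\rho)=\epsilon$ and $M=\epsilon\rho^{-\beta}$, then (\ref{eq}) gives $M\ge(2\rho)^{-2\beta}\int_{|y|<\rho}u^p$. Hence $M\int_{\{u>M\}}u^p\le4^\beta\epsilon^2$.
\end{rem}

The proof of Theorem \ref{thm1} is guided by the picture behind Schoen's construction \cite{S}. Bubbles are points $z$ of the hyperbolic half-space, and they exert forces on one another which must balance. As in the monotonicity formula for stationary networks \cite{AA}, the total force transmitted towards small scales should not decrease, whereas (\ref{hyp}) says that it becomes arbitrarily small. We make this precise by an induction from small scales to large ones. Each bubble produces an error in the balancing condition. Where the network branches, this error is paid for by the strict convexity of $W+W^{1+\kappa}$. Along a chain which does not branch the errors are not summable, and we use a Pohozaev identity instead. For isolated singularities such identities go back to \cite{CGS} and \cite{KMPS}, and in the nonlocal case to \cite{DG} and \cite{JX}. Here the identity must be established across a possibly dense singular set. We do so by comparing $u$ with the minimal solution of a short range equation.

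Sections 2 and 3 contain the tools. Theorem \ref{thm1} and its corollaries are proved in Section 4, and Theorem \ref{thm2} in Section 5.

\section{Proof of Theorem \ref{thm1}: preliminary lemmas}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$ and $\alpha$, and $X\approx Y$ means $cY\le X\le CY$. We fix an exponent $1<s<\min(2,q/2)$; note that $q/2<p$. We write
$$
Ig(x)=\int|x-y|^{-2\beta}g(y)\,dy,\qquad f=u^p,\qquad f(E)=\int_Ef,
$$
and $\lambda B$ for the concentric dilate of a ball $B$. We call $x$ the {\it base} and $r$ the {\it scale} of $z=(x,r)$, and put
$$
[z,z']=\Big(\frac{rr'}{r^2+r'^2+|x-x'|^2}\Big)^\beta .
$$
From $U_z=IU_z^p$ and the formula for $U_z$ one obtains
\begin{equation}\label{bub}
\int U_z^p=c_0r^\beta,\qquad \int U_z^pU_{z'}\le C[z,z'],\qquad U_{z'}\le \frac{CU_z}{[z,z']}.
\end{equation}
Since $u$ is finite somewhere,
$$
A(z):=\int U_zf=\int U_z^pu
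$$
is finite. By (\ref{bub}) it satisfies the Harnack inequality $A(z')\le CA(z)/[z,z']$. Put $A_0=\int U_z^q$, which does not depend on $z$, and
$$
N_z=u^p-U_z^p-pU_z^{p-1}(u-U_z)\ge0,\qquad \sigma_z(y)=\frac{|y-x|^2-r^2}{|y-x|^2+r^2},\qquad g_z=\frac{(1-2\sigma_z)_+}3,
$$
$$
\Theta(z)=\int N_zU_z,\qquad J(z)=\int N_zU_zg_z .
$$
Note that $0\le g_z\le1$, that $g_z=0$ outside $B(x,\sqrt3\,r)$, and that $g_z+\sigma_z\ge\max(\sigma_z,0)$. The number $J(z)$ plays the role of the force transmitted by a bubble at $z$.

\begin{lem}\label{lemA}
{\rm (a)} $\Theta(z)=(p-1)(A_0-A(z))$, and $\Theta(z)=0$ only if $u=U_z$. Moreover,
$$
J(z)=\int N_zU_z(g_z+\sigma_z),\qquad \tfrac14\Theta(z)\le J(z)\le\Theta(z).
$$
{\rm (b)} For all $z,z'$ we have $A(z')\le C[z,z']+C\Theta(z)/[z,z']$.

\noindent{\rm (c)} If $z$ is a critical point of $A$, then $\int U_z|f-U_z^p|\le C\Theta(z)$.
\end{lem}

\pf{Lemma \ref{lemA}}
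Write $U=U_z$. Since $u-U=I(f-U^p)$, Fubini's theorem gives, for $|\xi|\le CU$,
$$
\int N_z\xi=\int(f-U^p)\big(\xi-I(pU^{p-1}\xi)\big).
$$
The choice $\xi=U$ gives the formula for $\Theta$. For $\xi=r\partial_rU=\beta\sigma_zU$ the last factor vanishes, so $\int N_zU\sigma_z=0$. The rest of (a) follows from the strict convexity of $u\mapsto u^p$ and from $2g_z+\sigma_z\ge\frac12$.

By Young's inequality, $f\le2N_z+CU^p$. Together with (\ref{bub}) this proves (b).

For (c), write $u=U(1+\psi)$ and $N_z=U^p\tilde N$. Pass to $S^n$ by the stereographic projection which takes $U^qdy$ to a multiple of the surface measure. Then $(1-pK)\psi=K\tilde N$, where $K$ has kernel $c|\xi-\xi'|^{-2\beta}$ and $K1=1$. The operator $K$ is compact on $L^1(S^n)$. Its eigenvalue on spherical harmonics of degree $l$ is $\prod_{i=0}^{l-1}\frac{\beta+i}{n-\beta+i}$ (see \cite{Lieb}), which equals $1/p$ only for $l=1$. So $1-pK$ is invertible on the subspace of $L^1$ orthogonal to the harmonics of degree one. These harmonics correspond to $\partial_zU/U$, so $\nabla A(z)=0$ says that $\psi$ lies in that subspace. Hence $\int U^p|u-U|\le C\Theta(z)$. Finally, $|f-U^p|\le N_z+pU^{p-1}|u-U|$.
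\qed

In particular $A\le A_0$, and every solution satisfies
\begin{equation}\label{univ}
r^{-\beta}f(B(x,r))+r^\beta\int_{|y-x|>r}\frac{f(y)\,dy}{|y-x|^{2\beta}}\le CA(x,r)\le C.
\end{equation}
Since $2\beta s<n$, Minkowski's inequality also gives, for every $g$,
\begin{equation}\label{Ls}
\|Ig\|_{L^s(B(0,2))}\le C\int U_{(0,1)}|g|.
\end{equation}

\begin{lem}\label{lemB}
Let $z=(x,r)$ be a critical point of $A$, let $\rho\ge2r$, and put $J=J(z)$, $m=c_0r^\beta$, $a=(r/\rho)^\beta$. Then
\begin{equation}\label{inner}
\int_{B(x,10\rho)}|f-U_z^p|\le\frac{CmJ}{a^2},\qquad A(x,\rho)\le Ca+\frac{CJ}a,
\end{equation}
\begin{equation}\label{outer}
m\int_{|y-x|>\rho}\frac{f(y)\,dy}{|y-x|^{2\beta}}\le\Big(1+\frac{Cr^2}{\rho^2}\Big)J+CJ^{1/p}a^{q(1-1/p)}+Ca^q.
\end{equation}
\end{lem}

\pf{Lemma \ref{lemB}}
The bounds (\ref{inner}) follow from Lemma \ref{lemA}(c) and (b). Let $E=\{|y-x|>\rho\}$ and $X=\int_EU_zf$. Since $\int_EU_z^q\le Ca^q$, we have $X\le CJ+Ca^q$. By Lemma \ref{lemA}(a) and H\"older's inequality,
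$$
\frac{\rho^2+r^2}{\rho^2-r^2}\,J\ge\int_EN_zU_z\ge X-p\int_EU_z^pu\ge X-CX^{1/p}a^{q(1-1/p)}.
$$
The left side of (\ref{outer}) is at most $(1+r^2/\rho^2)^\beta X$, and (\ref{outer}) follows.
\qed

For $M>0$ let $f_M=f1_{\{u\le M\}}$ and $f^M=f1_{\{u>M\}}$. The next lemma says that, away from a family of balls covering all concentration, the set where $u$ is large carries superlinearly small mass.

\begin{lem}\label{lemC}
There are $\epsilon_0>0$ and $L\ge1$, depending only on $n$ and $\alpha$, with the following property. Let $D_j=B(x_j,\rho_j)$ be a countable, possibly empty, family of disjoint balls with $\rho_j^\beta A(x_j,\rho_j)\le C_1f(D_j)$. Suppose that
$$
f_M(B(y,r))<\epsilon_0r^\beta\qquad\mbox{for all }y\in B(0,2)\setminus\bigcup5D_j,\quad r\le1.
$$
Put $\lambda_j=\rho_j^{-2\beta}f(D_j)$ and $E=\sum\lambda_jf(D_j)+Mf^M(B(0,2))$. Let $\lambda>0$ satisfy $\lambda\le M$ and $\lambda\le\lambda_j$ for all $j$. Then, with $C$ depending also on $C_1$,
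$$
f_M\Big(\big(B(0,1)\cap\{u>L\}\big)\setminus\bigcup10D_j\Big)\le C\lambda^{-1/2}E^{q/2}.
$$
\end{lem}

\pf{Lemma \ref{lemC}}
Put $t=q-\frac12>p$ and $\varrho(y)=1-|y|/2$. For $5\le\sigma\le10$ and a constant $L_1\ge1$ to be chosen, let
$$
G_\sigma=\{y\in B(0,2):\ L_1\varrho(y)^{-\beta}<u(y)\le M\}\setminus\bigcup\sigma D_j .
$$
Let $5\le\sigma<\sigma'\le10$ and $y\in G_{\sigma'}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. If $0\le g\le f_M1_{B(y,1)}$, then $Ig(y)\le Cr^\alpha\mathcal Mg(y)+C\epsilon_0r^{-\beta}$ for all $r>0$. Optimizing in $r$, as in Hedberg \cite{H}, we get
\begin{equation}\label{hed}
Ig(y)\le C\epsilon_0^{1-1/p}(\mathcal Mg(y))^{1/p}.
\end{equation}
We split the integral $u(y)=If(y)$. By (\ref{univ}), the complement of $B(y,\varrho(y))$ contributes at most $C\varrho(y)^{-\beta}$. In that ball $\varrho\ge\varrho(y)/2$. So by (\ref{hed}), the part of the ball where $u\le\min(M,L_1\varrho^{-\beta})$ contributes at most $C\epsilon_0^{1-1/p}L_1\varrho(y)^{-\beta}$. If $\epsilon_0$ is small and $L_1$ is large, these two terms add up to at most $u(y)/2$. What remains is covered by $G_\sigma$, the balls $\sigma D_j$, and $B(0,2)\cap\{u>M\}$. Since $f(10D_j)\le Cf(D_j)$ and $u(y)\le M$, we obtain
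$$
u\le C_2\epsilon_0^{1-1/p}\big(\mathcal M(f1_{G_\sigma})\big)^{1/p}+C(\sigma'-\sigma)^{-2\beta}S+2T\qquad\mbox{on }G_{\sigma'},
$$
where $C_2=C_2(n,\alpha)$ and
$$
S(y)=\sum_j\frac{f(D_j)}{(\rho_j+|y-x_j|)^{2\beta}},\qquad T=\min\big(M,I(f^M1_{B(0,2)})\big).
$$
The function $\phi(\sigma)=\|u\|_{L^t(G_\sigma)}$ is bounded. For small $\epsilon_0$, the maximal theorem in $L^{t/p}$ gives
$$
\phi(\sigma')\le\tfrac12\phi(\sigma)+C(\sigma'-\sigma)^{-2\beta}\big(\|S\|_t+\|T\|_t\big).
$$
The usual iteration lemma \cite[Lemma 6.1]{G} yields $\phi(10)\le C(\|S\|_t+\|T\|_t)$.

The Riesz potential is of weak type $(1,q/2)$. So if $0\le F\le\min(\Lambda,I\nu)$, where $\nu$ is a measure of mass $m$, then
\begin{equation}\label{weak}
\|F\|_t^t\le C(m\Lambda)^{q/2}\Lambda^{-1/2}.
\end{equation}
Thus $\|T\|_t^t\le CE^{q/2}M^{-1/2}$. Let $S_l$ be the part of the sum $S$ in which $2^l\le\lambda_j<2^{l+1}$. We claim that $S_l\le C2^l$. Given $y$ and a finite part of this sum, choose $j$ in it minimizing $\rho_j+|y-x_j|$. For any index $i$ in it and $y'\in D_i$, we have $\rho_j+|y'-x_j|\le2(\rho_i+|y-x_i|)$. So this finite part is at most
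$$
C\int\frac{f(y')\,dy'}{(\rho_j+|y'-x_j|)^{2\beta}}\le C\rho_j^{-\beta}A(x_j,\rho_j)\le C\lambda_j,
$$
which proves the claim. By (\ref{weak}), $\|S_l\|_t^t\le CE^{q/2}2^{-l/2}$. Summing the norms over $2^{l+1}>\lambda$, we get $\phi(10)^t\le C\lambda^{-1/2}E^{q/2}$. Since $u\ge1$ on $G_{10}$ and $t>p$, the lemma holds with $L=2^\beta L_1$.
\qed

We call $z=(x,r)$ a {\it concentration point} (at level $M$) if $f_M(B(x,r))\ge\epsilon_0r^\beta$. Such a point satisfies
\begin{equation}\label{conc}
A(z)\ge c_1,\qquad r^{-\beta}\le CM,
\end{equation}
with $c_1=c_1(n,\alpha)>0$. By Lemma \ref{lemA}(b) there is $a_0=a_0(n,\alpha)\in(0,2^{-\beta})$ such that, for all $z,z'$,
\begin{equation}\label{dich}
A(z)\ge c_1\ \mbox{ and }\ [z,z']<a_0\qquad\Longrightarrow\qquad[z,z']\le C\Theta(z').
\end{equation}
For each $z$ choose a maximum point $\hat z=(\hat x,\hat r)$ of $A$ on the compact set $\{z':[z,z']\ge a_0/2\}$. We call it the {\it center} of $z$. It does not depend on $M$, and
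$$
\hat r\approx r,\qquad|\hat x-x|\le Cr,\qquad A(\hat z)\ge A(z).
$$
If $z$ is a concentration point and $\Theta(\hat z)$ is small, then $[z,\hat z]\ge a_0$ by (\ref{dich}). So in that case $\hat z$ is a critical point of $A$.

\begin{lem}\label{lemD}
Given $L',\theta>0$, there are $R',\epsilon'>0$, depending only on $n,\alpha,L',\theta$, such that $\Theta(\hat z)\le\theta$ whenever $z=(0,1)$ is a concentration point and $f(B(0,R')\cap\{u>L'\})\le\epsilon'$.
\end{lem}

\pf{Lemma \ref{lemD}}
Otherwise there are counterexamples $u_l$ with $R'=l$ and $\epsilon'=1/l$. Let $g_l=u_l^p1_{\{u_l\le L'\}}$ and $X=L^1((1+|y|)^{-2\beta}dy)$. By (\ref{univ}), the tails of $u_l^p$ are uniformly small in $X$. Hence $u_l^p-g_l\to0$ in $X$, so that $u_l-Ig_l\to0$ in $L^1_{loc}$. Also, the functions $Ig_l$ are locally bounded and equicontinuous. Along a subsequence, $u_l$ therefore converges a.e.\ to a continuous function $u$, and $u_l^p\to u^p$ in $X$. Then $u=Iu^p$ and $\int_{B(0,1)}u^p\ge\epsilon_0$. By Theorem \ref{thm0}(i), $u=U_{z'}$ for some $z'$. So $\Theta_l(z')\to0$, and $[z,z']\ge a_0$ by (\ref{dich}). Since the center minimizes $\Theta_l$ on a set containing $z'$, we get $\Theta_l(\hat z)\to0$, a contradiction.
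\qed

\section{Proof of Theorem \ref{thm1}: a Pohozaev inequality}

For $0<\tau<1$ and $x\ne0$ put
$$
K_2(x,y)=\max\big(|x-y|^2,\tau^2|x||y|\big)^{-\beta},\qquad h(x)=\int K_2(x,y)f(y)\,dy,
$$
and let $\cL=1+\beta^{-1}x\cdot\nabla_x$. The kernel
$$
\cK(x,y):=\cL K_2(x,y)=\frac{|y|^2-|x|^2}{|x-y|^{2\beta+2}}\,1_{\{|x-y|^2>\tau^2|x||y|\}}
$$
is antisymmetric. Define
$$
P(\rho)=\int_{|x|<\rho}\int_{|y|>\rho}\cK(x,y)f(x)f(y)\,dy\,dx,\qquad b(\rho)=A(0,\rho).
$$
Then $|\rho b'|\le\beta b$. It is elementary that
\begin{equation}\label{ker}
c\le(|x|+|y|)^{2\beta}K_2\le C\tau^{-2\beta},\qquad|\nabla_xK_2|\le\frac{CK_2}{\tau|x|}.
\end{equation}
Hence $h\in C^1(\R^n\setminus\{0\})$, and
\begin{equation}\label{hb}
cb(|x|)\le|x|^\beta h\le C\tau^{-2\beta}b(|x|),\qquad|\nabla h|\le\frac{Ch}{\tau|x|},\qquad0\le P\le C\tau^{-2\beta-1}b^2.
\end{equation}

\begin{lem}\label{lemP}
Given $L'\ge1$, there are $\tau_0,C>0$, depending only on $n,\alpha,L'$, such that the following holds for $\tau\le\tau_0$. Let $0<\rho\le\rho'$, $\Lambda\ge0$, and $Z_d=\{e^{-d}\rho\le|x|\le e^d\rho'\}$. If $|x|^\beta h\le L'$ on $Z_2$ and $\cL h\le\Lambda h$ on $Z_0$, then
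$$
P(\rho')-P(\rho)\le\Lambda(1+C\tau^\alpha)\int_{Z_1\cap\{|x|^\beta u>L'\}}fh+C\Lambda e^{-1/\tau}+C\tau^{-2n}\big(b(\rho)^q+b(\rho')^q\big).
$$
\end{lem}

\pf{Lemma \ref{lemP}}
Write $x=e^t\theta$, $v=|x|^\beta u$ and $H=|x|^\beta h$, and integrate with respect to $dt\,d\theta$ on $\R\times S^{n-1}$. Equation (\ref{eq}) becomes $v=K_1v^p+H$, where $K_1$ has the kernel
$$
K_1=(\Delta^{-\beta}-\tau^{-2\beta})_+,\qquad\Delta=4\sinh^2\frac{t-t'}2+|\theta-\theta'|^2.
$$
This kernel vanishes unless $|t-t'|\le\tau$ and $|\theta-\theta'|\le\tau$. We have $K_11\le C\tau^\alpha$, and by (\ref{hb}) also $K_1H\le C\tau^\alpha H$. By the antisymmetry of $\cK$,
\begin{equation}\label{p1}
\beta\big(P(\rho')-P(\rho)\big)=\int_{Z_0}v^p\,\partial_tH.
\end{equation}

Let $0\le\chi(t)\le1$ be Lipschitz, equal to $1$ on $Z_1$ and to $0$ outside $Z_2$. Put $w_0=0$ and $w_{l+1}=K_1w_l^p+\chi H$. If $\tau_0$ is small, induction shows that the $w_l$ increase, that $w_l\le\min(v,2H,2L')$, and that their Lipschitz constants in $t$ are bounded. Their limit $w$ has the same bounds, and $w=K_1w^p+H$ on $Z_1$. Thus
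$$
\int_{Z_0}w^p\partial_tH=\int_{Z_0}w^p\partial_tw-\int_{Z_0}w^p\,\partial_tK_1w^p.
$$
The first term on the right is a boundary term. In the second, the kernel $\partial_tK_1$ is antisymmetric, so only pairs with one point in $Z_0$ and the other outside $Z_0$ contribute. To justify this, replace $K_1$ by $\min(K_1,l)$ and let $l\to\infty$, using that $w$ is Lipschitz in $t$ and that $\int|t-t'||\partial_tK_1|\le C$. So both terms are at most $C\sup w^q$ in absolute value, the supremum being over the $\tau$-neighborhood of $\partial Z_0$. By (\ref{hb}),
\begin{equation}\label{p2}
\Big|\int_{Z_0}w^p\partial_tH\Big|\le C\tau^{-2n}\big(b(\rho)^q+b(\rho')^q\big).
\end{equation}

Let $F=v^p-w^p\ge0$. On $Z_1$ we have $v-w=K_1F$, and therefore
$$
F\le v^p1_{\{v>L'\}}+pL'^{\,p-1}K_1F.
$$
Multiply by $\phi1_{Z_1}$ and integrate, where $\phi=He^{-d(t)/\tau}$ and $d(t)$ is the distance from $t$ to $[\log\rho,\log\rho']$. We have $K_1(\phi1_{Z_1})\le C\tau^\alpha\phi1_{Z_2}$. On $Z_2\setminus Z_1$ we have $\phi\le L'e^{-1/\tau}$, and $\int_{Z_2\setminus Z_1}F\le C$ by (\ref{univ}). After absorbing the term $C\tau^\alpha\int_{Z_1}F\phi$, we find
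$$
\int_{Z_0}FH\le\int_{Z_1}F\phi\le(1+C\tau^\alpha)\int_{Z_1\cap\{v>L'\}}v^pH+Ce^{-1/\tau}.
$$
Now $\partial_tH\le\beta\Lambda H$ on $Z_0$, and $v^pH\,dt\,d\theta=fh\,dx$. The lemma follows from (\ref{p1}) and (\ref{p2}).
\qed

\section{Proof of Theorem \ref{thm1}, Corollary \ref{cor1} and Corollary \ref{cor2}}

By (\ref{conc}) we can fix $\Gamma=\Gamma(n,\alpha)\ge1$ such that $U_{\hat z}\le\Gamma M$ for every concentration point $z$. Put
$$
d\omega=\Gamma Mf^Mdx,\qquad S(z)=B(\hat x,3\hat r),\qquad W(z)=\omega(S(z)),\qquad\Psi(W)=W+W^{1+\kappa}.
$$
We call $S(z)$ the {\it shadow} of $z$.

\begin{prop}\label{prop}
There are $\kappa,\bar R,\epsilon_1>0$, depending only on $n$ and $\alpha$, with the following property. Let $u$ be a solution which is not a bubble, let $M>0$, and let $\omega(\Omega)\le\epsilon_1$. Then every concentration point $z=(x,r)$ with $B(x,\bar Rr)\subset\Omega$ satisfies
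\begin{equation}\label{goal}
J(\hat z)\le\Psi(W(z)).
\end{equation}
\end{prop}

\pf{Proposition \ref{prop}}
The constant $\bar R$ will be large, and $\epsilon_1$ is chosen last. Suppose that the assertion fails. The scales of concentration points are bounded below, by (\ref{conc}). So there is a counterexample $z=(x,r)$ such that no counterexample has scale at most $r/2$. Put $W=W(z)\le\epsilon_1$.

Call a concentration point $(x',r')$ a {\it lower point} if $|x'-x|\le\bar Rr/2$ and $r'\le r/2$. Lower points satisfy (\ref{goal}). In particular $\Theta\le8\epsilon_1$ at their centers, which are therefore critical points of $A$.

Fix $\gamma=\gamma(n,\alpha)\in(0,1/30)$ so small that $\gamma\hat r\le r/2$, that $L\gamma^{-\beta}\ge c_0$, and that the following holds for every $\rho>0$. If $z'=(x',r')$ and $r'\le2\gamma\rho$, then $S(z')\subset B(x',\rho/10)$, and $[\hat z',z'']<a_0$ for all $z''$ of scale $\rho$.

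\step{Step 0. Neck balls.}
Let $\cF$ be a set of lower points and let $0<\eta\le1$. For $z_j\in\cF$ write
$$
\hat z_j=(x_j,r_j),\qquad m_j=c_0r_j^\beta,\qquad\vartheta_j=\Psi(W(z_j))\ge J(\hat z_j)>0,
$$
$$
\rho_j=r_j(\eta/\vartheta_j)^{1/(2\beta)},\qquad D_j=B(x_j,\rho_j).
$$
We call $D_j$ the {\it neck ball} of $z_j$. In every application the $\rho_j$ will be bounded and $\vartheta_j/\eta$ will be small. Then $D_j$ contains $S(z_j)$ and the ball which makes $z_j$ a concentration point. With (\ref{inner}) this gives
\begin{equation}\label{mass}
cm_j\le f(D_j)\le f(10D_j)\le(1+C\eta)m_j,\qquad\rho_j^\beta A(x_j,\rho_j)\le Cm_j.
\end{equation}
By Vitali's lemma we select disjoint balls $D_j$ such that the $5D_j$ cover all the neck balls. Sums and unions over $j$ always refer to the selected balls.

Let $B=B(y,\rho)$ with $\rho^{-\beta}\le CM$, and let $0<b\le C$. Suppose that $\cF$ contains all concentration points with base in $2B$ and scale at most $\rho$. Suppose also that $\rho_j\le\rho$ and $b\,(r_j/\rho)^\beta\le C\vartheta_j$ whenever $10D_j$ meets $2B$. For these $j$ we have $D_j\subset14B$ and, in the notation of Lemma \ref{lemC},
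$$
\rho^\beta\lambda_j\ge cb,\qquad\lambda_jf(D_j)\approx\vartheta_j/\eta\le2\omega(D_j)/\eta.
$$
Lemma \ref{lemC}, rescaled to $B$, therefore gives
\begin{equation}\label{cov}
b\rho^{-\beta}f_M\Big(\big(B\cap\{u>L\rho^{-\beta}\}\big)\setminus\bigcup10D_j\Big)\le C\big(\omega(14B)/\eta\big)^{q/2}.
\end{equation}

\step{Step 1. $\Theta(\hat z)$ is as small as we please.}
In this step we normalize $z=(0,1)$. Let $\cF$ consist of the concentration points with base in $B(0,\bar R/2)$ and scale at most $\gamma$, and let $\eta=1$. By (\ref{dich}), $r_j^\beta\le C\bar R^{2\beta}\vartheta_j$. Hence $\rho_j\le\gamma$ if $\epsilon_1$ is small. Cover $B(0,\bar R/4)$ by balls of radius $\gamma$, and apply (\ref{cov}) with $b=\bar R^{-2\beta}$. Since $\sum m_j\le C(\bar R)\epsilon_1$ and $f^M(\Omega)\le C\epsilon_1$, we get
$$
f\big(B(0,\bar R/4)\cap\{u>L\gamma^{-\beta}\}\big)\le C(\bar R)\epsilon_1.
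$$
By Lemma \ref{lemD}, $\Theta(\hat z)$ is below any prescribed constant if $\bar R$ is large and $\epsilon_1$ is then small. In particular $\hat z$ is a critical point of $A$.

\step{Step 2. One generation.}
Let $z'$ be either $z$ or a lower point with $S(z')\subset S(z)$. In this step we normalize $\hat z'=(0,1)$ and write $U=U_{\hat z'}$, $N=N_{\hat z'}$, $g=g_{\hat z'}$. Let $\cF$ consist of the concentration points with base in $B(0,5/2)$ and scale at most $\gamma$. They are lower points, and their shadows lie in $S(z')$. By (\ref{dich}),
$$
m_j\le C\vartheta_j\le CW,\qquad\rho_j^{2\beta}\le C\vartheta_j,\qquad10D_j\subset S(z').
$$
We call the selected $z_j$ the {\it children} of $z'$. They satisfy $\sum\vartheta_j\le2W$.

Where $u\le L\gamma^{-\beta}$ we have $N\le C|u-U|^s$, and elsewhere $N\le f$. We use (\ref{Ls}) and Lemma \ref{lemA}(c) on the first set. On the second we use (\ref{cov}), with $b=1$ and $\rho=\gamma$, and the bound $U\le\Gamma M$. The result is
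\begin{equation}\label{gen0}
J(\hat z')\le C\Theta(\hat z')^s+\sum f(10D_j)\sup_{10D_j}(Ug)+C(W/\eta)^{q/2}+\omega\Big(S(z')\setminus\bigcup D_j\Big).
\end{equation}
First take $\eta=1$. Since $\Theta(\hat z')$ is small and $\Theta\le4J$, we obtain $\Theta(\hat z')\le CW$. In particular $W>0$. From now on we take
$$
\eta=W^{\alpha/(4n)}.
$$
Then $(W/\eta)^{q/2}$ is a power of $W$ with exponent larger than $1$. We write $\cO$ for any quantity bounded by $CW^{1+\kappa_1}$. Here $\kappa_1=\kappa_1(n,\alpha)>0$ is small enough for the finitely many places where it occurs.

For any lower point $z_j$ with $S(z_j)\subset S(z)$, (\ref{outer}) with $a^2=\vartheta_j/\eta$ gives
\begin{equation}\label{ext}
m_jE_j\le(1+CW^{\kappa_1})\vartheta_j,\qquad\mbox{where }E_j=\int_{|y-x_j|>\rho_j}\frac{f(y)\,dy}{|y-x_j|^{2\beta}}.
\end{equation}
On the other hand, let $d=W^{1/n}$ and $|x'|\le3$. By Lemma \ref{lemA}(c),
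\begin{equation}\label{field}
\int_{|y-x'|>d}\frac{f(y)\,dy}{|y-x'|^{2\beta}}\ge U(x')-Cd^\alpha-Cd^{-2\beta}W\ge U(x')-CW^{\alpha/n}.
\end{equation}
For a child we have $\rho_j\le CW^{1/(2\beta)}\le d$. So (\ref{mass}) and (\ref{gen0})--(\ref{field}) yield
\begin{equation}\label{gen}
\begin{gathered}
J(\hat z')\le\sum m_jU(x_j)g(x_j)+\omega\Big(S(z')\setminus\bigcup D_j\Big)+\cO,\\
m_jU(x_j)\le(1+CW^{\kappa_1})\vartheta_j.
\end{gathered}
\end{equation}
Both inequalities are scale invariant.

\step{Step 3. The heavy chain.}
Put
$$
\kappa_2=\kappa_1/4,\quad\delta=W^{1+\kappa_2},\quad\tau=W^{\kappa_3},\quad\alpha'=\min(\alpha,1),\quad\kappa=\alpha'\kappa_3/2.
$$
In what follows, finitely many factors $\tau^{-C}$ multiply positive powers of $W$ whose exponents do not involve $\kappa_3$. We take $\kappa_3=\kappa_3(n,\alpha)>0$ so small that all these products are at most $\tau$. For example, $\tau^{-2n}|\cO|\le C\tau\delta$.

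Call a concentration point $z'$ {\it heavy} if $S(z')\subset S(z)$ and $W(z')>W-\delta$. A {\it light sum} is an expression
$$
\Sigma=\sum_j\Psi(W(z_j))+\omega(T),
$$
in which $T$ and the $S(z_j)$ are pairwise disjoint subsets of $S(z)$ and no $z_j$ is heavy. Every light sum satisfies
$$
\Sigma\le W+W(W-\delta)^\kappa\le\Psi(W)-\kappa\delta W^\kappa.
$$
If all its sets miss the shadow of some heavy point, then $\Sigma\le2\delta$. Since $\tau^{\alpha'}=W^{2\kappa}$ and $J(\hat z)>\Psi(W)$, we reach a contradiction once we find a light sum with
\begin{equation}\label{aim}
J(\hat z)\le\Sigma+C\tau^{\alpha'}\delta.
\end{equation}

Let $\zeta_0=z$. If $\zeta_i$ has a heavy child, this child is unique, and we call it $\zeta_{i+1}$. The scales decrease geometrically, so the chain ends at some $\zeta_k$. Write $\hat\zeta_i=(y_i,\ell_i)$, and for $i\ge1$ put
$$
\nu_i=c_0\ell_i^\beta\,U_{\hat\zeta_{i-1}}(y_i)\approx(\ell_i/\ell_{i-1})^\beta.
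$$
Let $\Sigma_i$ be the light sum formed from the children of $\zeta_i$ which are not heavy, and from the part $T$ of $S(\zeta_i)$ outside the neck balls of all its children. By (\ref{gen}),
\begin{equation}\label{chain}
\begin{gathered}
J(\hat\zeta_i)\le\nu_{i+1}g_{\hat\zeta_i}(y_{i+1})+\Sigma_i+\cO,\qquad\Sigma_i\le2\delta,\qquad\nu_{i+1}\le\Psi(W)+\cO\qquad(i<k),\\
J(\hat\zeta_k)\le\Sigma_k+\cO.
\end{gathered}
\end{equation}
If $k=0$, then (\ref{aim}) holds. So assume $k\ge1$. Then $\nu_1\ge\Psi(W)-3\delta\ge W/2$.

Move the origin to $y_k$, and use the notation of Section 3. The shadows $S(\zeta_i)$ are nested, so $|y_i|\le3\ell_i$. Put
$$
Q=10^{-3}\Big(\frac\eta{2W}\Big)^{1/(2\beta)},\qquad R_i=Q\ell_i .
$$
Then $B(0,100R_1)$ lies in the neck ball of $\zeta_1$, and $R_1\le CW^{1/(2\beta)}\ell_0$. We claim that, for $1\le i\le k$,
\begin{equation}\label{ends}
P(R_1)\ge\nu_1-|\cO|,\qquad P(R_i)\le J(\hat\zeta_i)+\tau^{-2\beta-1}\cO,\qquad b(R_i)^q=\cO.
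\end{equation}
The last estimate follows from (\ref{inner}). So do the following, where $m=c_0\ell_i^\beta$:
$$
|f(B(0,R_i))-m|\le C(\eta+Q^{-\alpha})m,\qquad f\big(\{\sqrt Q\,\ell_i<|x|<R_i\}\big)\le C(\eta+Q^{-\alpha/2})m.
$$
For the first estimate in (\ref{ends}), restrict the integral defining $P(R_1)$ to $|y|>d\ell_0$. There $\cK\ge(1-CR_1/(d\ell_0))|y|^{-2\beta}$, and (\ref{field}) applies with $z'=z$. For the second, let $|y|>R_i$. We have $\cK\le(1+CQ^{-1/2})|y|^{-2\beta}$ if $|x|\le\sqrt Q\,\ell_i$, and $\cK\le C\tau^{-2\beta-1}|y|^{-2\beta}$ for all $|x|<R_i$. Finally, (\ref{outer}) with $\rho=R_i/2$ gives
$$
m\int_{|y|>R_i}|y|^{-2\beta}f\le J(\hat\zeta_i)+\cO.
$$
This proves (\ref{ends}).

\step{Step 4. The side branches.}
Put $b_0=(\delta W)^{1/4}$, so that $b_0^2/W=\delta/b_0^2=W^{\kappa_2/2}$. By the Harnack inequality, $b(\ell_0)\ge c$ and $b(\ell_1)\ge c$. Hence
$$
b\ge c(\ell_1/\ell_0)^{\beta/2}\ge c\sqrt W>b_0\qquad\mbox{on }[\ell_1,\ell_0].
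$$
Let $R_*$ be the smallest number in $[R_k,R_1]$ such that $b\ge b_0$ on $[R_*,\ell_0]$. Let $Z_d=\{e^{-d}R_*\le|y|\le e^dR_1\}$.

Now let $\cF$ consist of the concentration points $(x',r')$ with $x'\in Z_4$ and $r'\le2\gamma|x'|$. They are lower points, and their shadows lie in $B(0,100R_1)\setminus S(\zeta_k)$. So $\vartheta_j\le2\delta$. For $|x_j|\le\rho\le\ell_0$ we have $b(\rho)\ge cb_0$, and Lemma \ref{lemA}(b) gives
$$
b(\rho)\le C_3a(\rho)+\frac{C_3\vartheta_j}{a(\rho)},\qquad a(\rho)=(r_j/\rho)^\beta,\quad C_3=C_3(n,\alpha).
$$
The equality $C_3a(\rho)=b(\rho)/2$ is impossible, since it would imply $cb_0^2\le C\delta$. At $\rho=\ell_0$ we have $C_3a<b/2$, so by continuity this holds also at $\rho=|x_j|$. Therefore
\begin{equation}\label{side}
\Big(\frac{r_j}{|x_j|}\Big)^\beta b(|x_j|)\le C\vartheta_j,\qquad\Big(\frac{\rho_j}{|x_j|}\Big)^{2\beta}\le\frac{C\vartheta_j}{b(|x_j|)^2}\le CW^{\kappa_2/2}.
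\end{equation}

Let $L_2=L(2/\gamma)^\beta$ and $G=Z_3\cap\{|y|^\beta u>L_2\}$. Cover $Z_3$ by balls $B=B(y',\gamma|y'|)$, $y'\in Z_3$, such that the $14B$ have bounded overlap. The $14B$ lie in $S(z)$. By (\ref{side}) we may apply (\ref{cov}) to each $B$, with $b=b(|y'|)$. Summing, and using $q/2>1$, we get
\begin{equation}\label{rest}
\int_{G\setminus\bigcup10D_j}b(|y|)|y|^{-\beta}f_M=\cO.
\end{equation}
On $G$ we have $|y|^{-\beta}\le CQ^{-\beta}M$, and $\omega(G)\le\delta$. So (\ref{mass}), (\ref{side}) and (\ref{rest}) give
\begin{equation}\label{dirt}
\int_Gb(|y|)|y|^{-\beta}f\le C\delta.
\end{equation}
For $x\in Z_2$, split the integral $h(x)$ into three parts: where $|y|/|x|\notin[e^{-1},e]$, the rest of $G$, and what remains. By (\ref{univ}), (\ref{ker}) and (\ref{dirt}),
$$
|x|^\beta h(x)\le C+C\tau^{-2\beta}\delta/b_0+CL_2^p\le L',
$$
for a constant $L'=L'(n,\alpha)\ge L_2$. In particular $h\le M$ on $Z_2$.

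By (\ref{hb}) and (\ref{side}), $\sup_{10D_j}h\le(1+C\tau)h(x_j)$. By (\ref{ker}), (\ref{mass}), (\ref{side}) and (\ref{hb}),
$$
h(x_j)\le E_j+C\tau^{-2\beta}|x_j|^{-2\beta}m_j\le E_j+C\tau^{-2\beta}W^{\kappa_2/2}h(x_j).
$$
So (\ref{mass}) and (\ref{ext}) give $f(10D_j)\sup_{10D_j}h\le(1+C\tau)\vartheta_j$. With (\ref{rest}) and (\ref{hb}) we conclude that
\begin{equation}\label{source}
\int_{G\cap Z_1}fh\le\Sigma'+C\tau\delta,\qquad\mbox{where }\Sigma'=\sum\vartheta_j+\omega\Big(Z_1\setminus\bigcup D_j\Big).
\end{equation}
Here $\Sigma'$ is a light sum, and $\Sigma'\le2\delta$.

By (\ref{hb}), Lemma \ref{lemP} applies with $\Lambda=C/\tau$. It gives, for $R_*\le\rho\le R_1$,
\begin{equation}\label{crude}
P(R_1)\le P(\rho)+C\delta/\tau+C\tau^{-2n}b(\rho)^q.
\end{equation}
If $R_*>R_k$, then $b(R_*)=b_0$. Then (\ref{ends}), (\ref{crude}) and (\ref{hb}) give $W/4\le C\tau^{-2n}b_0^2+C\delta/\tau\le C\tau W$, which is false. Hence $R_*=R_k$. Taking $\rho=R_i$ in (\ref{crude}), we find
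\begin{equation}\label{lower}
J(\hat\zeta_i)\ge\Psi(W)-C\delta/\tau,\qquad1\le i\le k.
\end{equation}

\step{Step 5. We have $\cL h\le(1+C\tau^{\alpha'})h$ on $Z_0$.}
For $1\le i<k$, (\ref{chain}) and (\ref{lower}) imply
$$
(\ell_{i+1}/\ell_i)^\beta\approx W,\qquad1-g_{\hat\zeta_i}(y_{i+1})\le CW^{\kappa_2}/\tau.
$$
The second inequality gives $|y_{i+1}-y_i|\le CW^{\kappa_2/4}\ell_i$. Since $|y_{i+1}|\le3\ell_{i+1}$ and $y_k=0$, it follows that $|y_i|\le C\tau\ell_i$ for $1\le i\le k$. Let $x\in Z_0$ and $\rho=|x|$. There are two cases.

Suppose first that $\ell_i/Q\le\rho\le Q\ell_i$ for some $i\ge1$. Put $U=U_{\hat\zeta_i}$ and $a=[\hat\zeta_i,(0,\rho)]$. Then $a\ge cQ^{-\beta}$ and $U(x)\approx a\rho^{-\beta}$. By (\ref{ker}), (\ref{bub}) and Lemma \ref{lemA}(c),
$$
\int(K_2+|\cK|)(x,y)\,|f-U^p|(y)\,dy\le C\tau^{-2\beta-1}\rho^{-\beta}\frac Wa\le C\tau^{-2\beta-1}\eta\,U(x)\le C\tau U(x).
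$$
On the cylinder, $V=|x|^\beta U$ is bounded and $|\nabla V|\le CV$. So $K_1V^p$ and $\partial_tK_1V^p$ are $O(\tau^\alpha)V$. Since $U$ is a solution, we get at the point $x$
$$
h=(1+O(\tau^{\alpha'}))U,\qquad\cL h=\cL U+O(\tau^{\alpha'})U.
$$
The claim follows in this case, because
$$
\frac{\cL U}U=1-\frac{2x\cdot(x-y_i)}{\ell_i^2+|x-y_i|^2}\le1+\frac{|y_i|^2}{2\ell_i^2}\le1+C\tau^2.
$$

Otherwise $Q\ell_{i+1}<\rho<\ell_i/Q$ for some $1\le i<k$. The larger of $[\hat\zeta_i,(0,\rho)]$ and $[\hat\zeta_{i+1},(0,\rho)]$ lies between $c\sqrt W$ and $CQ^{-\beta}$. So $b(\rho)\le CW^{1/4}$ by Lemma \ref{lemA}(b). For $\rho\le\rho'\le\rho/\tau$, the shell $Y=\{\rho'\le|y|\le2\rho'\}$ lies in $Z_0$. On $Y\setminus G$ we have $(\rho'^\beta u)^p\le C(\rho'^\beta u)^s$. Hence (\ref{Ls}) and (\ref{dirt}) give
$$
\rho'^{-\beta}f(Y)\le Cb(\rho')^s+C\delta/b(\rho').
$$
We sum over dyadic shells, using $\tau^\beta\le b(\rho')/b(\rho)\le\tau^{-\beta}$ and $b(\rho)\ge b_0$:
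$$
\int_{\rho\le|y|\le\rho/\tau}|\cK(x,y)|f(y)\,dy\le\tau^{-C}\big(W^{(s-1)/4}+W^{\kappa_2/2}\big)\rho^{-\beta}b(\rho)\le C\tau h(x).
$$
Since $\cK\le0$ for $|y|\le\rho$ and $\cK\le(1+C\tau)K_2$ for $|y|\ge\rho/\tau$, the claim follows in this case too.

\step{Step 6. Conclusion.}
Apply Lemma \ref{lemP} again, now on $[R_k,R_1]$ and with $\Lambda=1+C\tau^{\alpha'}$. By (\ref{source}) and (\ref{ends}),
$$
\nu_1\le J(\hat\zeta_k)+\Sigma'+C\tau^{\alpha'}\delta.
$$
With (\ref{chain}) this gives
$$
J(\hat z)\le\Sigma_0+\Sigma'+\Sigma_k+C\tau^{\alpha'}\delta.
$$
The sets occurring in $\Sigma_0$ miss the neck ball of $\zeta_1$, and hence miss $B(0,100R_1)$. Those in $\Sigma'$ lie in $B(0,100R_1)\setminus S(\zeta_k)$. Those in $\Sigma_k$ lie in $S(\zeta_k)\subset B(0,100R_1)$. So $\Sigma_0+\Sigma'+\Sigma_k$ is a light sum, and (\ref{aim}) holds. This contradiction proves Proposition \ref{prop}.
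\qed

\pf{Theorem \ref{thm1}}
We may assume that $u$ is not a bubble. Choose $M_l\to\infty$ with $M_lf^{M_l}(\Omega)\to0$. Suppose that some $z=(x,r)$ with $B(x,\bar Rr)\subset\Omega$ is a concentration point at some level. Then it is one at every higher level. Proposition \ref{prop} with $M=M_l$ gives $J(\hat z)=0$ in the limit, contrary to Lemma \ref{lemA}(a). So there is no such point.

Let $B$ be a ball of radius $\rho$ with $(\bar R+2)B\subset\Omega$. Apply Lemma \ref{lemC}, rescaled to $B$, to the empty family and $M=M_l$. Letting $l\to\infty$, we get $u\le L\rho^{-\beta}$ a.e.\ in $B$. Thus $u\in L^\infty_{loc}(\Omega)$. By (\ref{eq}), $u$ is then H\"older continuous in $\Omega$. Since $u>0$, the usual bootstrap (see \cite[Section 2]{Li}) shows that $u\in C^\infty(\Omega)$. The last assertion follows from Theorem \ref{thm0}(i).
\qed

\pf{Corollary \ref{cor1} and Corollary \ref{cor2}}
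Suppose that $u$ is not smooth in $\Omega$. By Theorem \ref{thm1} there are $c,M_0>0$, depending on $u$ and $\Omega$, with
$$
f(\Omega\cap\{u>M\})\ge\frac cM=c\int_M^\infty\frac{d\lambda}{\lambda^2}\qquad\mbox{for }M\ge M_0.
$$
By the layer cake formula, for every nondecreasing $\varphi\ge0$,
$$
\int_\Omega u^p\varphi(u)\ge c\int_{M_0}^\infty\frac{\varphi(M)}{M^2}\,dM.
$$
With Theorem \ref{thm0}(i), this proves the sufficiency in Corollary \ref{cor1}. The choice $\varphi(M)=M^{t-p}$ gives Corollary \ref{cor2}. For the homogeneous solution, $f(\{u>M\})=c/M$ for all $M$. So $\int_{\{u>1\}}u^p\varphi(u)=c\int_1^\infty\varphi(M)M^{-2}dM$, which proves the necessity in Corollary \ref{cor1}.
\qed

\section{Proof of Theorem \ref{thm2}}

We use an iteration in the spirit of convex integration. The idea of adding singularities in infinitely many steps appears, in a different form, in \cite{CL}.

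Write $u=U_{(0,1)}v$ and pass to $S^n$. Then (\ref{eq}) becomes $v=Kv^p$, with $K$ as in the proof of Lemma \ref{lemA}. The bubbles become
$$
V(\xi)=\Big(\frac\lambda{\lambda^2+(1-\lambda^2)|\xi-\xi_0|^2/4}\Big)^\beta,\qquad0<\lambda\le1,\quad\xi_0\in S^n.
$$
As $\lambda\to0$ we have $m:=\int V^p=\int V\approx\lambda^\beta$ and $V\le(1+o(1))\,m\,K(\cdot,\xi_0)$. For $\lambda\le\frac12$ we also have $V(\xi')\le CV(\xi)(1+|\xi-\xi'|/|\xi'-\xi_0|)^{2\beta}$, and therefore
\begin{equation}\label{loc}
K(V1_{B(\xi_0,d')})\le Cd'^{\,\alpha}V\qquad\mbox{for all }d'>0.
\end{equation}

\begin{lem}\label{lemS}
Let $\nu\in C(S^n)$ be positive, let $v=K\nu$, and suppose that $\mu:=\nu-v^p>0$. For every $\epsilon>0$ there is a positive $\nu'\in C(S^n)$ such that $v'=K\nu'$ and $\mu'=\nu'-v'^p$ satisfy
$$
\mu'>0,\qquad\int\mu'\le(1-2^{-p-1})\int\mu,\qquad\|\nu'-\nu\|_1\le2\int\mu,\qquad\|v'-v\|_1\le\epsilon.
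$$
\end{lem}

\pf{Lemma \ref{lemS}}
Fix $\theta\in(\frac12,2^{-1/p})$. There is $\Lambda>0$ such that
\begin{equation}\label{elem}
(a+\theta X)^p\le a^p+\tfrac12X^p+\Lambda X\qquad\mbox{for }0\le a\le\max v+1,\quad X\ge0.
\end{equation}
Put $\eta=\min\mu/(4\Lambda)$. For small $d$, let $\{\xi_j\}$ be a maximal $d$-separated set, with Voronoi cells $Y_j$. Let $V_j$ be a bubble centered at $\xi_j$, with small $\lambda$, such that $m_j:=\int V_j^p=\int_{Y_j}\mu$. Define
$$
\nu'=\nu-\tfrac12\mu+\tfrac12\sum V_j^p+\Lambda\sum(V_j-\eta)_+.
$$
Below, constants may depend on $\nu$, and $o(1)$ refers to $d\to0$.

Since $m_j\approx d^n$, the set $\{V_j>\eta\}$ lies in a ball about $\xi_j$ of radius $Cd^{n/(2\beta)}=o(d)$. By (\ref{loc}), $K(V_j-\eta)_+\le o(1)V_j$. In particular $\int\sum(V_j-\eta)_+=o(1)$. So $\|\nu'-\nu\|_1\le\int\mu+o(1)$, and $\nu'\to\nu$ weakly as measures. By the compactness of $K$, $v'\to v$ in $L^1$.

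On $Y_j$ we have
$$
\sum_{i\ne j}V_i\le(1+o(1))\sum_{i\ne j}m_iK(\cdot,\xi_i)\le K\mu+o(1),
$$
uniformly. Indeed, the middle sum is a Riemann sum, and the terms with $\xi_i$ within distance $\rho$ contribute at most $C\rho^\alpha$. Hence $v'\le v+o(1)+\theta V_j$ on $Y_j$. By (\ref{elem}),
$$
v'^p\le v^p+o(1)+\tfrac12V_j^p+\Lambda(V_j-\eta)_++\tfrac14\mu<\nu'\qquad\mbox{on }Y_j.
$$
Thus $\mu'>0$.

Finally, $v'\ge V_j/2$ for each $j$. The disjoint sets $\{V_j>\eta\}$ have total measure $o(1)$, and each carries all but $o(m_j)$ of the mass of $V_j^p$. By Fatou's lemma on their complement,
$$
\int v'^p\ge\int v^p+2^{-p}\int\mu-o(1).
$$
Since $\int\nu'=\int\nu+o(1)$, we get $\int\mu'\le(1-2^{-p})\int\mu+o(1)$.
\qed

\pf{Theorem \ref{thm2}}
The bubbles, together with $0$, form a compact subset of $L^1(S^n)$. So the constant $\frac12$ has a positive distance $d_0$ from this set. Start from $\nu_0=v_0=\frac12$, and apply Lemma \ref{lemS} repeatedly. Once $v_k$ is constructed, put $M_k=k+2\max v_k$. At the next step take
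$$
\epsilon=2^{-k-2}\min\big(d_0,e^{-M_0},\dots,e^{-M_k}\big).
$$
Then $\int\mu_k\to0$ geometrically, so $\nu_k\to\nu$ and $v_k\to v=K\nu$ in $L^1$. Since $v_k^p=\nu_k-\mu_k\to\nu$ in $L^1$, we have $\nu=v^p$. Thus $v=Kv^p$, after a change on a null set.

We have $\|v-\frac12\|_1\le d_0/2$, so $v$ is neither $0$ nor a bubble. By Theorem \ref{thm0}(i), the solution $u=U_{(0,1)}v$ is not in $L^\infty_{loc}(\R^n)$. On $\{v>M_k\}$ we have $v\le2|v-v_k|$, and so $\int_{\{v>M_k\}}v\le e^{-M_k}$. Since $v\in L^p$, H\"older's inequality gives $\int_{\{v>M_k\}}v^t\le Ce^{-cM_k}$ for $1\le t<p$. As $u\le c_0v$, the theorem holds with the sequence $c_0M_k$.
\qed

\end{document}
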